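\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Cord algebras of inverse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\la}{\langle}
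\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We show that Ng's framed cord algebra, in its original form with central coefficients, distinguishes infinitely many hyperbolic knots from their inverses. The orientation is read off from the derivations between two different augmentations, where the Alexander module and its conjugate occur with different multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

The unit conormal bundle of an oriented knot $K$ is a Legendrian torus, and its Legendrian contact homology is an invariant of $K$ \cite{Ng1,EENS}. In Ng's original formulation it is the homology of the framed knot dga, which is defined over the central coefficient ring $R=\bbZ[\lambda^{\pm1},\mu^{\pm1}]$. The homology in degree zero is the framed cord algebra $\cP_K$. Reversing the orientation of the knot replaces $\cP_K$ by its opposite algebra. When he introduced these invariants, Ng raised the possibility that their noncommutative structure could tell a knot from its inverse $-K$ \cite[Section 2]{Ng1}. We prove that it can.

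\begin{thm}[Corollary \ref{Explicit} and Theorem \ref{Hyperbolic}]\label{Main1}
There are infinitely many hyperbolic knots $K$ for which $\cP_K$ and $\cP_{-K}$ are not isomorphic as $R$-algebras. The two algebras are also non-isomorphic when $K$ is the connected sum of the pretzel knot $P(3,7,31)$ and the square knot.
\end{thm}

In particular, the framed knot dgas of $K$ and $-K$ are not quasi-isomorphic over $R$.

The usual ways of comparing two cord algebras cannot give such a result. An algebra and its opposite have the same abelianization, so $K$ and $-K$ have the same augmentation numbers, augmentation variety and augmentation polynomial. Transposition also matches their matrix representations over any commutative ring.

Orientation is known to be detected by richer structures. Shende proved that the conormal torus determines the knot \cite{Sh}. Ekholm--Ng--Shende constructed a complete invariant of oriented knots from contact homology \cite{ENS}. They add a cotangent fiber to the Legendrian, use a product counting disks with two positive punctures, and work with the fully noncommutative theory, in which $\lambda$ and $\mu$ do not commute with Reeb chords. For a nontrivial knot the fully noncommutative cord algebra embeds in the group ring of the knot group \cite{CELN}, and the detection results of Gordon--Lidman \cite{GL} rest on this embedding. The algebra $\cP_K$ is the quotient in which $\lambda$ and $\mu$ are made central. It has no such embedding, and it can be much smaller: for the trefoil it is commutative. To our knowledge, no knot had been distinguished from its inverse by $\cP_K$ or by the framed knot dga.

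Our second result explains what the algebra sees. Let $Q$ be the square knot. For a knot $J$, let $A_J$ be the Alexander module and $\bar A_J$ its conjugate, with the covering translation written as $\mu$.

\begin{thm}[Theorem \ref{Determines}]\label{Main2}
Among knots $J$ whose Alexander polynomial is not divisible by $\omega=\mu^2-\mu+1$, the $R$-algebra $\cP_{J\#Q}$ determines the isomorphism class of the module
$$(A_J\otimes \bar A_J)\oplus A_J\oplus A_J$$
after $1+\mu^3$ is inverted.
\end{thm}

The proof uses augmentations with values in $\bbZ[\mu^{\pm1},(1-\mu)^{-1}]$. Every knot has an abelian augmentation $\chi$, and a trefoil has exactly one more, which we call $\tau$. The augmentations of $J\#Q$ that are congruent to $\chi$ modulo $\omega$ are listed in the following table.
\smallskip
\begin{center}
\begin{tabular}{| c | c | l |}
\hline
\rule{0pt}{2.3ex}restrictions to $J$ and the two trefoils & value of $\lambda$ & augmentations\\[0.045cm]
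\hline
\rule{0pt}{2.3ex}$(\chi,\chi,\chi)$ & $1$ & $\chi$ only\\
$(\chi,\tau,\chi)$ & $-\mu^{3}$ & $\tau_+$ only\\
$(\chi,\chi,\tau)$ & $-\mu^{-3}$ & $\tau_-$ only\\
$(\chi,\tau,\tau)$ & $1$ & a nonempty set $\cC'$\\[0.045cm]
\hline
\end{tabular}
\end{center}
\smallskip
We show that the rows can be recognized in the abstract $R$-algebra, and then we compute the derivations between the first row and the last.

\smallskip
Several ingredients come from earlier work. The relation between augmentations and representations of the knot group is due to Ng \cite{Ng1} and Cornwell \cite{Cor}, and Gao gave a direct construction of the representation from the skein relation \cite[Section 4.3]{Ga}. We need a version over a ring, which we prove. Ng obtained the Alexander polynomial by linearizing the dga at a single augmentation \cite{Ng1}. Using two different augmentations is the idea behind the bilinearized contact homology of Bourgeois--Chantraine \cite{BC}. Bending a representation of a composite knot is a standard operation, see \cite{Kl}. The asymmetry of the Alexander module is measured by the ideal class of Fox--Smythe \cite{FS}, which Kearton used to prove that a pretzel knot is not invertible \cite{Ke}. The hyperbolic examples come from Kawauchi's imitations \cite{Ka1,Ka2} by surgery on an unknotted component, in the manner of Silver--Whitten \cite{SW}.

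We do not decide whether $\cP_K$ is a complete invariant, or whether it distinguishes every non-invertible knot from its inverse.

\smallskip
The paper is organized as follows.

Section \ref{SecCord} sets up the cord algebra, its augmentations and the Alexander module.

Section \ref{SecSum} studies augmentations of connected sums. Sections \ref{SecGlue}--\ref{SecTrefoil} contain the constructions, and Section \ref{SecRecognize} characterizes the rows of the table.

Section \ref{SecDer} computes the derivations. Theorem \ref{Main2} is proved in Section \ref{SecCompute} and applied to the pretzel knot in Section \ref{SecPretzel}.

Section \ref{SecHyp} transfers the result to hyperbolic knots.

\begin{notation}
The following conventions are used in all sections.
\begin{itemize}
\item Knots lie in $S^3$ and are oriented. The knot $-K$ is $K$ with the opposite orientation.
\item The knot group is $\pi=\pi_K$, with identity $e$, meridian $m$ and preferred longitude $\ell$. A \textit{meridian} is any conjugate of $m$. The meridians generate $\pi$.
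\item $S=\bbZ[\mu^{\pm1},(1-\mu)^{-1}]$ and $S'=S[(1+\mu^3)^{-1}]$. Unlabelled tensor products are over $S$.
\item $\omega=\mu^2-\mu+1$. It is a prime element of $S$ and a unit of $S'$.
\item $\chi:S[\pi]\to S$ is the $S$-algebra map with $\chi(g)=\mu^{\lk(g,K)}$ for $g\in\pi$.
\item $p=(1-m)/(1-\mu)\in S[\pi]$.
\end{itemize}
\end{notation}

\section{Cord algebra and its augmentations}\label{SecCord}

\subsection{Framed cord algebra}
We use the signs of \cite{Ng2}. Those of \cite{Ng1} are obtained by replacing $\mu$ with $-\mu$ and $[g]$ with $(-1)^{\lk(g,K)}[g]$.

\begin{defn}
The \textit{framed cord algebra} $\cP_K$ is the associative $R$-algebra, with $R$ central, generated by symbols $[g]$ for $g\in\pi$, subject to
\begin{enumerate}
\item $[e]=1-\mu$;
\item $[mg]=[gm]=\mu[g]$ and $[\ell g]=[g\ell]=\lambda[g]$;
\item $[gh]-[gmh]=[g][h]$.
\end{enumerate}
\end{defn}

\begin{rmk}
The knot $-K$ has the same group, with meridian $m^{-1}$ and longitude $\ell^{-1}$. Hence $[g]\mapsto[g^{-1}]$ is an $R$-algebra isomorphism from $\cP_{-K}$ to the opposite algebra of $\cP_K$.
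\end{rmk}

\subsection{Augmentations}
In this paper an \textit{augmentation} is a $\bbZ[\mu^{\pm1}]$-algebra homomorphism $\epsilon:\cP_K\to S$. The value of $\lambda$ is not prescribed. As observed over a field in \cite[Section 4.1]{Ga}, most of the relations are redundant.

\begin{lem}\label{Normalize}
The formula $\varphi(g)=\epsilon([g])/(1-\mu)$ gives a bijection between augmentations and $S$-linear maps $\varphi:S[\pi]\to S$ satisfying
\begin{equation}\label{Skein}
\varphi(e)=1,\qquad \varphi(apb)=\varphi(a)\varphi(b)\quad\text{for all } a,b\in S[\pi].
\end{equation}
Under this bijection $\epsilon(\lambda)=\varphi(\ell)$.
\end{lem}
\begin{proof}
The two conditions restate relations (1) and (3), and $[\ell]=\lambda[e]$ gives $\epsilon(\lambda)=\varphi(\ell)$. Conversely, \eqref{Skein} gives $\varphi(pb)=\varphi(bp)=\varphi(b)$, which is the meridian part of (2). If $c\in\pi$ commutes with $m$, then
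\begin{equation}\label{Central}
\varphi(cb)=\varphi(pcb)=\varphi(cpb)=\varphi(c)\varphi(b),
\end{equation}
and likewise $\varphi(bc)=\varphi(b)\varphi(c)$. Taking $c=\ell$ shows that $\varphi(\ell)$ is a unit and that the longitude part of (2) holds.
\end{proof}

From now on we identify $\epsilon$ with $\varphi$ and write $\lambda(\varphi)=\varphi(\ell)$. Two augmentations are congruent modulo an element of $S$ as maps on $\cP_K$ if and only if they are congruent as maps on $S[\pi]$. The map $\chi$ is an augmentation, called \textit{abelian}. It is the only augmentation that is multiplicative on $\pi$, because every augmentation has $\varphi(m)=\mu$.

\begin{defn}
A \textit{KCH module} is an $S[\pi]$-module $V$ together with $v\in V$ and $\xi\in\Hom_S(V,S)$, such that $\xi(v)=1$ and $pw=\xi(w)v$ for all $w\in V$. It \textit{realizes} the augmentation $\varphi(g)=\xi(gv)$.
\end{defn}

The same definition makes sense over any commutative $S$-algebra. In a KCH module the meridians and their inverses act by
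\begin{equation}\label{Meridian}
gm^{\pm1}g^{-1}w=w-(1-\mu^{\pm1})\,\xi(g^{-1}w)\,gv.
\end{equation}
If $c\in\pi$ commutes with $m$, then $cv=cpv=pcv=\varphi(c)v$.

For an augmentation $\varphi$, let $U_\varphi$ be the quotient of $S[\pi]$ by the left ideal generated by the elements $pb-\varphi(b)$, for $b\in S[\pi]$. Let $v$ be the class of $e$. By \eqref{Skein}, $\varphi$ descends to a functional $\xi$ on $U_\varphi$. Put
$$U^0_\varphi=\{w\in U_\varphi \mid \xi(gw)=0\text{ for all }g\in\pi\},\qquad V_\varphi=U_\varphi/U_\varphi^0 .$$

\begin{lem}\label{Universal}
\begin{enumerate}
\item $U_\varphi$ and $V_\varphi$ are KCH modules realizing $\varphi$. Every KCH module realizing $\varphi$ receives an $S[\pi]$-linear map from $U_\varphi$ that preserves $v$.
\item The group $\pi$ acts trivially on $U^0_\varphi$, and $V_\varphi$ is torsion-free over $S$.
\item If the meridians $g_img_i^{-1}$, $1\le i\le r$, generate $\pi$ and $g_1=e$, then the vectors $g_iv$ span $U_\varphi$ over $S$.
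\end{enumerate}
\end{lem}
\begin{proof}
The defining relations $pbv=\varphi(b)v$ hold in every module realizing $\varphi$, which gives (1). By \eqref{Meridian}, all meridians fix $U_\varphi^0$ pointwise. The functionals $w\mapsto\xi(gw)$ embed $V_\varphi$ in a product of copies of $S$. This proves (2). Again by \eqref{Meridian}, the span of the $g_iv$ is stable under the given generators and their inverses. It contains $v$, so it is all of $U_\varphi$.
\end{proof}

\subsection{Alexander module}\label{SecAlex}
Let $A_K$ be the $S$-module generated by symbols $\la g\ra$, for $g\in\pi$, with relations
$$\la gh\ra=\la g\ra+\chi(g)\la h\ra,\qquad \la m\ra=0 .$$
By Fox calculus this is the Alexander module, on which $1-\mu$ already acts invertibly \cite{BZ}. Let $\bar A_K$ be its conjugate under $\mu\mapsto\mu^{-1}$. Then $A_{-K}\cong\bar A_K$. Both modules are annihilated by the Alexander polynomial $\Delta_K\neq0$. Multiplying the generators of $\bar A_K$ by $\chi(g)$, we obtain generators $\alpha(g)$ with relations
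$$\alpha(gh)=\chi(h)\alpha(g)+\alpha(h),\qquad \alpha(m)=0.$$
Consequently $Sv\oplus\bar A_K$ is a KCH module realizing $\chi$, where $gv=\chi(g)v+\alpha(g)$ and $\pi$ acts trivially on $\bar A_K=\ker\xi$.

\begin{lem}\label{Abelian}
Let $(V,v,\xi)$ be a KCH module over a commutative $S$-algebra $B$, with $\xi(gv)=\chi(g)$ for all $g\in\pi$. Then
$$\alpha(g)\mapsto gv-\chi(g)v,\qquad \la g\ra\mapsto \xi\circ g-\chi(g)\xi$$
define $S$-linear maps $\bar A_K\to V$ and $A_K\to\Hom_B(V,B)$.
\end{lem}
\begin{proof}
The vector $gv-\chi(g)v$ is killed by $\xi\circ h$ for all $h\in\pi$. By \eqref{Meridian} it is fixed by $\pi$. Therefore
$$ghv-\chi(gh)v=g\big(hv-\chi(h)v\big)+\chi(h)\big(gv-\chi(g)v\big)$$
is the relation for $\alpha(gh)$. Similarly, the functional $\xi\circ g-\chi(g)\xi$ kills $hv$ for all $h$, so it is invariant under $\pi$, and the relation for $\la gh\ra$ follows. Both expressions vanish for $g=m$.
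\end{proof}

\section{Connected sums}\label{SecSum}

\subsection{Gluing and bending}\label{SecGlue}
Let $K=K_1\#K_2$. Then $\pi=\pi_1*_{\la m\ra}\pi_2$ and $\ell=\ell_1\ell_2$, where $\pi_i$ and $\ell_i$ are the group and the longitude of $K_i$. An augmentation $\varphi$ of $K$ restricts to augmentations $\varphi_i$ of $K_i$, and $\lambda(\varphi)=\lambda(\varphi_1)\lambda(\varphi_2)$ by \eqref{Central}. There is a retraction $\pi\to\pi_2$ sending $g\in\pi_1$ to $m^{\lk(g,K_1)}$. Composing with it, we \textit{pull back} augmentations from $K_2$ to $K$. The same applies to $K_1$.

\begin{lem}\label{Factor}
If $\varphi_1=\chi$, then $\varphi$ is the pullback of $\varphi_2$.
\end{lem}
\begin{proof}
Apply Lemma \ref{Abelian} to $V_\varphi$, viewed as a module over $\pi_1$. The modules $V_\varphi$ and $\Hom_S(V_\varphi,S)$ are torsion-free, while $A_{K_1}$ and $\bar A_{K_1}$ are torsion. Thus $gv=\chi(g)v$ and $\xi\circ g=\chi(g)\xi$ for $g\in\pi_1$. By \eqref{Meridian}, every meridian in $\pi_1$ acts as $m$ does. So the action on $V_\varphi$ factors through the retraction.
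\end{proof}

Let $V_i=Sv\oplus W_i$ be KCH modules of $K_i$, where $W_i=\ker\xi$. We \textit{glue} them to the KCH module $Sv\oplus W_1\oplus W_2$ of $K$, letting $\pi_1$ act trivially on $W_2$ and $\pi_2$ act trivially on $W_1$. The two actions agree on $m$. The resulting augmentation restricts to the two given ones.

\begin{lem}\label{Bend}
If $\varphi_1\neq\chi$ and $\varphi_2\neq\chi$, then there is an augmentation $\varphi'\neq\varphi$ that has the same restrictions to $\pi_1$ and $\pi_2$ and satisfies $\varphi'\equiv\varphi\pmod{\omega^2}$.
\end{lem}
\begin{proof}
Since $\varphi_i$ is not multiplicative, there are $g_i,h_i\in\pi_i$ with
$$d_i:=\varphi(g_i(1-p)h_i)=\varphi(g_ih_i)-\varphi(g_i)\varphi(h_i)\neq0 .$$
Let $V=V_\varphi\oplus Sf$, where $\pi$ fixes $f$ and $\xi(f)=0$. Let $f^*$ be the coordinate of $f$. Put
$$w=(1-p)h_1v,\qquad \eta=\xi\circ g_2(1-p),\qquad u=(1+\omega^2\,w\otimes f^*)(1+\omega^2 f\otimes\eta).$$
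The endomorphism $u$ is invertible because $f^*(w)=\eta(f)=0$. It satisfies $uv=v$ and $\xi\circ u=\xi$, so it commutes with $m$. Keep the action of $\pi_1$ on $V$ and conjugate the action of $\pi_2$ by $u$. This is a KCH module. Its augmentation $\varphi'$ has the same restrictions as $\varphi$, and it is congruent to $\varphi$ because $u\equiv1\pmod{\omega^2}$. Finally,
$$\varphi'(g_1h_2)=\xi(g_1uh_2v)=\varphi(g_1h_2)+\omega^4d_1d_2\neq\varphi(g_1h_2).\qedhere$$
\end{proof}

\subsection{Trefoils}\label{SecTrefoil}
Both trefoils have the group $\pi_T=\la m,n\mid mnm=nmn\ra$, in which $n$ is a meridian and $z=(mn)^3$ is central. We label them $T_\pm$ so that their longitudes are $\ell_\pm=(m^6z^{-1})^{\pm1}$. Both are invertible, and both have the Alexander module $S/(\omega)$. The square knot is $Q=T_+\#T_-$.

Write $\nu=1-\mu$ and $q=(1-n)/\nu$. Suppose that $p$ and $q$ act on an $S$-module as idempotents with $pqp=xp$ and $qpq=xq$, for some $x\in S$. Then $m=1-\nu p$ and $n=1-\nu q$ are invertible, and expanding the products gives
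\begin{equation}\label{Braid}
mnm-nmn=-\nu(\mu+\nu^2x)(p-q).
\end{equation}

\begin{lem}\label{Trefoil}
A trefoil has exactly two augmentations, $\chi$ and $\tau$. They satisfy:
\begin{enumerate}
\item $\tau(q)=-\mu/\nu^2$, $\tau(z)=-\mu^3$ and $\tau(\ell_\pm)=-\mu^{\pm3}$;
\item $\tau\equiv\chi\pmod\omega$, but $\tau\not\equiv\chi\pmod{\omega^2}$;
\item for any augmentation $\varphi_1$ of a knot $K_1$, there is an augmentation of $K_1\#T_\pm$ that restricts to $\varphi_1$ and $\tau$ and is congruent modulo $\omega$ to the pullback of $\varphi_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varphi$ be an augmentation and $x=\varphi(q)$. By \eqref{Meridian}, the relations preceding \eqref{Braid} hold on $V_\varphi$. They show that $x$ determines $\varphi$. Applying $\varphi$ to \eqref{Braid} gives $(\mu+\nu^2x)(1-x)=0$. The root $x=1$ belongs to $\chi$. For the root $x=-\mu/\nu^2$, equation \eqref{Braid} shows that
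$$p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad q=\begin{pmatrix}x&1-x\\x&1-x\end{pmatrix}$$
define a KCH module with basis $(v,w)$. Let $\tau$ be its augmentation.

On this module $mn$ has trace $\mu$ and determinant $\mu^2$, so $z=-\mu^3$. This gives (1). Since $1-x=\omega/\nu^2$, we have $\tau\not\equiv\chi\pmod{\omega^2}$.

For (3), glue this module to $V_{\varphi_1}$ and reduce modulo $\omega$. Then $qw=0$ and $qv=v+w$. So $w$ is fixed by the whole knot group and killed by $\xi$. On the quotient by $w$ we have $q=p$, and the quotient realizes the pullback of $\varphi_1$. Taking $K_1$ to be the unknot gives the congruence in (2).
\end{proof}

\subsection{Recognizing the abelian augmentation}\label{SecRecognize}
An isomorphism of cord algebras has no a priori reason to preserve $\chi$. It does preserve congruences and the value of $\lambda$, and we show that these suffice.

\begin{lem}\label{Rigid}
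Suppose $\omega\nmid\Delta_J$. An augmentation $\varphi$ of $J$ with $\varphi\equiv\chi\pmod\omega$ is equal to $\chi$.
\end{lem}
\begin{proof}
Let $\kappa$ be the fraction field of $S/(\omega)$. Then $\bar A_J\otimes\kappa=0$. By Lemma \ref{Abelian}, $gv=\chi(g)v$ in $U_\varphi\otimes\kappa$, so this space is spanned by $v$. The $S$-module $U_\varphi$ is finitely generated. By Nakayama's lemma, its localization at $(\omega)$ is generated by $v$. Thus $gv=\varphi(g)v$ in the localization, and $\varphi$ is multiplicative.
\end{proof}

Now let $K=J\#T_+\#T_-$, with $\omega\nmid\Delta_J$. Let $\tau_\pm$ be the pullback of $\tau$ from $T_\pm$. Let $\cC$ be the set of augmentations of $K$ congruent to $\chi$ modulo $\omega$, and let $\cC'\subset\cC$ consist of those with restrictions $(\chi,\tau,\tau)$.

\begin{prop}\label{Recognize}
\begin{enumerate}
\item We have $\cC=\{\chi,\tau_+,\tau_-\}\sqcup\cC'$, and $\cC'$ is nonempty. The value of $\lambda$ is $-\mu^{\pm3}$ on $\tau_\pm$, and it is $1$ on the rest of $\cC$.
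\item $\tau_+$ is the only augmentation $\varphi$ with $\lambda(\varphi)=-\mu^3$ and the following property: no other augmentation $\varphi'\equiv\varphi\pmod\omega$ has $\lambda(\varphi')\in\{-\mu^3,\mu^6\}$.
\item $\chi$ is the only member of $\cC$ with $\lambda=1$ that is not congruent modulo $\omega^2$ to another member.
\end{enumerate}
In particular, $\chi$ and $\cC'$ are determined by the set of augmentations together with its congruences and the function $\lambda$.
\end{prop}
\begin{proof}
(1) A member of $\cC$ restricts to $\chi$ on $J$ by Lemma \ref{Rigid}, and to $\chi$ or $\tau$ on each trefoil. If it is abelian on a trefoil, then it is $\chi$ or $\tau_\pm$ by Lemma \ref{Factor}. Lemma \ref{Trefoil} shows that $\tau_\pm\in\cC$ and $\cC'\neq\emptyset$, and gives the values of $\lambda$.

(2) By (1), $\tau_+$ has the property. Let $\varphi$ be any augmentation as in the statement. If it were non-abelian on two of the three summands, Lemma \ref{Bend} would produce another augmentation congruent to it with the same value of $\lambda$. So by Lemma \ref{Factor} it is pulled back from one summand. If that summand were $J$, then Lemma \ref{Trefoil} (3), applied to $J\#T_+$, would give a congruent augmentation with $\lambda=\mu^6$. Hence the summand is a trefoil, and the value of $\lambda$ forces $\varphi=\tau_+$.

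(3) Every member of $\cC$ other than $\chi$ restricts to $\tau$ on a trefoil, so it is not congruent to $\chi$ modulo $\omega^2$. Every member of $\cC'$ is congruent modulo $\omega^2$ to another one, by Lemma \ref{Bend}.

For the last assertion, (2) singles out $\tau_+$, whose congruence class is $\cC$. Then (3) singles out $\chi$, and $\cC'$ consists of the remaining members with $\lambda=1$.
\end{proof}

\section{Derivations}\label{SecDer}

\subsection{Derivations and twisted homology}
Let $\epsilon,\epsilon'$ be augmentations of a knot $K$ that send $\lambda$ to $1$. We regard every $S$-module as an $R$-module on which $\lambda$ acts by $1$.

\begin{defn}
An \textit{$(\epsilon,\epsilon')$-derivation} with values in an $S$-module $X$ is an $R$-linear map $D:\cP_K\to X$ with
$$D(ab)=\epsilon(a)D(b)+\epsilon'(b)D(a).$$
Let $\Omega(\epsilon,\epsilon')$ be the target of the universal such derivation.
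\end{defn}

The $S$-module $\Omega(\epsilon,\epsilon')$ depends only on the $R$-algebra $\cP_K$ and the ordered pair of augmentations. Passing to the opposite algebra reverses the pair.

For an $S[\pi]$-module $U$, let $H(\pi;U)$ be the $S$-module generated by symbols $\{g|w\}$, for $g\in\pi$ and $w\in U$, which are $S$-linear in $w$ and satisfy
\begin{equation}\label{Hdef}
\{gh|w\}=\{g|hw\}+\chi(g)\{h|w\},\qquad\{m|w\}=0 .
\end{equation}
This is the first homology of $(\pi,\la m\ra)$ with coefficients in $U$ twisted by $\chi^{-1}$. A linear map $H(\pi;U)\to X$ is the same as a function $c:\pi\to\Hom_S(U,X)$ such that $c(m)=0$ and
\begin{equation}\label{Block}
g\mapsto\begin{pmatrix}\chi(g)&c(g)\\0&g\end{pmatrix}
\end{equation}
is an action on $X\oplus U$.

\begin{prop}\label{OmegaH}
If $\lambda(\psi)=1$, then $\Omega(\chi,\psi)\cong H(\pi;U_\psi)/S\{\ell|v\}$.
\end{prop}
\begin{proof}
A derivation $D$ is determined by the $S$-linear map $\delta:S[\pi]\to X$ with $\delta(g)=D([g])/(1-\mu)$. Such a map comes from a derivation if and only if it respects the relations of $\cP_K$. Relations (1) and (3) become
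\begin{equation}\label{Delta}
\delta(e)=0,\qquad\delta(apb)=\chi(a)\delta(b)+\psi(b)\delta(a).
\end{equation}
These imply $\delta(pb)=\delta(bp)=\delta(b)$, which is the meridian relation. As in \eqref{Central}, they also imply
$$\delta(\ell b)=\delta(b)+\psi(b)\delta(\ell),\qquad \delta(b\ell)=\delta(b)+\chi(b)\delta(\ell).$$
So the longitude relation is equivalent to $\delta(\ell)=0$.

Given $\delta$ satisfying \eqref{Delta}, put
$$c(g)(bv)=\delta(gb)-\chi(g)\delta(b).$$
This is well defined on $U_\psi$, since $\delta(apb-\psi(b)a)=\chi(a)\delta(b)$ and therefore the right side vanishes on the defining ideal. We have $c(gh)=c(g)\circ h+\chi(g)c(h)$ and $c(m)=0$, and $\delta(g)=c(g)(v)$.

Conversely, given such a function $c$, put $\delta(g)=c(g)(v)$. Then $\delta(e)=0$ and $\delta(gb)=c(g)(bv)+\chi(g)\delta(b)$. Taking $g=m$ gives $\delta(pb)=\delta(b)$. Hence
$$\delta(gpb)=c(g)(pbv)+\chi(g)\delta(pb)=\psi(b)\delta(g)+\chi(g)\delta(b),$$
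which is \eqref{Delta}. The two constructions are inverse to each other and natural in $X$, and $\delta(\ell)=c(\ell)(v)$.
\end{proof}

\begin{lem}\label{Hprops}
\begin{enumerate}
\item For a connected sum, $H(\pi;U)=H(\pi_1;U)\oplus H(\pi_2;U)$.
\item The functor $H(\pi;-)$ is right exact. If $\pi$ acts trivially on $W$, then $H(\pi;W)=A_K\otimes W$.
\item If $W\subset U$ is a submodule, $U/W\cong S$, and $\pi$ acts on $U/W$ by $\chi$, then $H(\pi;W)\cong H(\pi;U)$.
\end{enumerate}
\end{lem}
\begin{proof}
An action \eqref{Block} of the amalgamated product is a pair of actions that agree on $m$. This gives (1).

Choose a presentation of $\pi$ with generators $m,x_1,\dots,x_k$ and $k$ relations, such as a Wirtinger presentation. The function $c$ is determined by the values $c(x_i)$, and each relation imposes one linear condition. So $H(\pi;U)$ is the cokernel of a map $\partial_U:U^k\to U^k$, given by a matrix over $S[\pi]$ that does not depend on $U$. Right exactness follows. For a trivial module, \eqref{Hdef} is the presentation of $A_K\otimes W$. This gives (2).

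For the module $U/W$ in (3), the map $g\mapsto\chi(g)^{-1}\{g|1\}$ is a group homomorphism that kills $m$, so it is zero. Thus $\partial_{U/W}$ is a surjective endomorphism of $S^k$, hence an isomorphism. The snake lemma gives (3).
\end{proof}

\subsection{Computation}\label{SecCompute}
We treat the trefoil summands first.

\begin{lem}\label{HTrefoil}
Let $(U,v,\xi)$ be a KCH module of $T_\pm$ realizing $\tau$. Then $H(\pi_T;U)\otimes S'$ is free of rank one, generated by $\{\ell_\pm|v\}$.
\end{lem}
\begin{proof}
Let $U_1=S[\pi_T]v$. By \eqref{Meridian}, $\pi_T$ acts trivially on $U/U_1$. The Alexander module of the trefoil vanishes over $S'$, so Lemma \ref{Hprops} (2) shows that $H(\pi_T;U)\otimes S'$ is generated by the symbols $\{g|w\}$ with $w\in U_1$.

The central element $z$ acts on $U_1$ by $\tau(z)=-\mu^3$, while $\chi(z)=\mu^6$. For $w\in U_1$, expanding both sides of $\{gz|w\}=\{zg|w\}$ gives
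$$\mu^3(1+\mu^3)\{g|w\}=\{z|\chi(g)w-gw\}.$$
So over $S'$ the symbols $\{z|w\}$ with $w\in U_1$ suffice. Taking $g=m$ shows that $\{z|w\}=0$ when $\xi(w)=0$. Therefore $\{z|v\}$ generates $H(\pi_T;U)\otimes S'$.

The assignment $\{g|w\}\mapsto\xi(gw)-\chi(g)\xi(w)$ respects \eqref{Hdef}. It sends $\{z|v\}$ to the unit $-\mu^3(1+\mu^3)$ of $S'$, so it is an isomorphism onto $S'$. It sends $\{\ell_\pm|v\}$ to $-\mu^{\pm3}-1$, which is also a unit.
\end{proof}

We return to $K=J\#T_+\#T_-$, with $\omega\nmid\Delta_J$, and fix any $\psi\in\cC'$.

\begin{lem}\label{Structure}
In $U_\psi$ we have $\ker\xi\cong\bar A_J\oplus S^2$ as an $S$-module. The group $\pi_J$ acts trivially on $\ker\xi$, and it acts by $\chi$ on $U_\psi/\ker\xi$.
\end{lem}
\begin{proof}
By Lemma \ref{Factor}, $\psi$ is pulled back from $Q$. Hence $\xi\circ g=\chi(g)\xi$ on $U_\psi$ for $g\in\pi_J$. Together with \eqref{Meridian}, this proves the second sentence.

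The group $\pi_Q$ is generated by $m$ and the meridians $n_\pm=g_\pm mg_\pm^{-1}$ of the two trefoils, where $g_\pm$ lies in the group of $T_\pm$. Put $g_0=e$. Let $F$ be the free $S$-module on $f_0,f_+,f_-$, with the functionals $\xi_i(f_j)=\psi(g_i^{-1}g_j)$. Let $p$ and $q_\pm=(1-n_\pm)/\nu$ act on $F$ as $f_0\otimes\xi_0$ and $f_\pm\otimes\xi_\pm$. These are idempotents, and they satisfy the relations preceding \eqref{Braid} with
$$x=\psi(g_\pm)\psi(g_\pm^{-1})=\psi(q_\pm)=-\mu/\nu^2 .$$
By \eqref{Braid}, $F$ is a $\pi_Q$-module. The map $F\to U_\psi$ given by $f_i\mapsto g_iv$ is $\pi_Q$-equivariant by \eqref{Meridian}, and it pulls $\xi$ back to $\xi_0$. So $(F,f_0,\xi_0)$ realizes the restriction of $\psi$ to $\pi_Q$. It is generated by $f_0$, because $q_\pm f_0=\psi(g_\pm^{-1})f_\pm$ and $\psi(g_\pm^{-1})$ divides the unit $x$.

Glue $F$ to the module $Sv\oplus\bar A_J$ of Section \ref{SecAlex}. In the result $E=F\oplus\bar A_J$, the summand $\bar A_J$ is a trivial submodule killed by $\xi$, and the quotient is pulled back from $\pi_Q$. So $E$ realizes $\psi$. It is generated by $v=f_0$, and we get a surjection $U_\psi\to E$.

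In the other direction, the map $F\to U_\psi$ and the map $\bar A_J\to U_\psi$ of Lemma \ref{Abelian} give an $S$-linear map $E\to U_\psi$. It is surjective by Lemma \ref{Universal} (3). A surjective endomorphism of a finitely generated $S$-module is bijective, so both maps are isomorphisms. In $E$ we have $\ker\xi=\ker\xi_0\oplus\bar A_J$, and $\ker\xi_0$ is free on the two vectors $f_\pm-\xi_0(f_\pm)f_0$.
\end{proof}

For a knot $J$, define
$$M_J=\big((A_J\otimes\bar A_J)\oplus A_J\oplus A_J\big)\otimes S'.$$

\begin{prop}\label{Compute}
For every $\psi\in\cC'$, we have $\Omega(\chi,\psi)\otimes S'\cong M_J\oplus S'$.
\end{prop}
\begin{proof}
By Lemma \ref{Hprops} (1), $H(\pi;U_\psi)$ is the direct sum of three modules, one for each summand of $K$. By Lemma \ref{Hprops} (2), (3) and Lemma \ref{Structure}, the one for $J$ is $A_J\otimes(\bar A_J\oplus S^2)$. With Lemma \ref{HTrefoil} we obtain
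$$H(\pi;U_\psi)\otimes S'\cong M_J\oplus S'\{\ell_+|v\}\oplus S'\{\ell_-|v\}.$$
Since $\ell=\ell_J\ell_+\ell_-$ and $\ell_\pm v=-\mu^{\pm3}v$, relation \eqref{Hdef} gives
$$\{\ell|v\}=\{\ell_J|v\}-\mu^{-3}\{\ell_+|v\}+\{\ell_-|v\}.$$
The last component of this element generates the last summand. So the quotient by $\{\ell|v\}$ is isomorphic to the sum of the first two summands. Now apply Proposition \ref{OmegaH}.
\end{proof}

\begin{thm}\label{Determines}
Suppose $\omega$ divides neither $\Delta_{J_1}$ nor $\Delta_{J_2}$. If $\cP_{J_1\#Q}\cong\cP_{J_2\#Q}$ as $R$-algebras, then $M_{J_1}\cong M_{J_2}$.
\end{thm}
\begin{proof}
The isomorphism induces a bijection of augmentations that preserves congruences and $\lambda$. By Proposition \ref{Recognize}, it matches $\chi$ with $\chi$ and $\cC'$ with $\cC'$. Choose $\psi_1\in\cC'$ for the first knot, and let $\psi_2$ correspond to it. Then $\Omega(\chi,\psi_1)\cong\Omega(\chi,\psi_2)$. By Proposition \ref{Compute}, $M_{J_i}$ is the torsion submodule of $\Omega(\chi,\psi_i)\otimes S'$.
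\end{proof}

\subsection{A pretzel knot}\label{SecPretzel}
We need a knot whose Fox--Smythe class survives the passage from $S$ to $S'$. Let $J$ be the pretzel knot $P(3,7,31)=P(7,3,31)$. It has the Seifert matrix
$$\Theta=\begin{pmatrix}5&2\\1&17\end{pmatrix},$$
and $\Delta_J=83\mu^2-165\mu+83$ is not divisible by $\omega$.

\begin{prop}\label{Pretzel}
For this knot, $M_J\not\cong M_{-J}$.
\end{prop}
\begin{proof}
The statement is symmetric in $J$ and $-J$, so we may assume that the relations of $A_J$ are the columns of $\mu\Theta-\Theta^t$. Put $s=(1-\mu)^{-1}$. Then $S=\bbZ[s^{\pm1},(1-s)^{-1}]$, and conjugation is $s\mapsto1-s$. After division by the unit $\mu-1$, the presentation matrix is
$$\begin{pmatrix}5&2-s\\1+s&17\end{pmatrix},\qquad\text{with determinant } s^2-s+83 .$$
So $A_J\otimes S'$ is a module over $D=S'/(s^2-s+83)$.

The ring $\cO=\bbZ[s]/(s^2-s+83)$ is the ring of integers of $\mathbb{Q}(\sqrt{-331})$. Since
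$$1+\mu^3=s^{-3}(2s-1)(s^2-s+1),$$
the ring $D$ is obtained from $\cO$ by inverting $s$, $1-s$, $2s-1$ and $82$. The first three elements have the prime norms $83$, $83$ and $331$. The primes $2$ and $41$ are inert, because modulo either of them $s^2-s+83$ becomes the irreducible polynomial $s^2-s+1$. Thus only principal primes are inverted, and $D$ is a Dedekind domain with the same class group as $\cO$.

The ideal $\fa=(5,1+s)$ of $\cO$ has norm $5$, and $\fa\bar\fa=(5)$. It is not principal, since the norm form $y_1^2+y_1y_2+83y_2^2$ does not represent $5$. The element $6+s$ lies in $\fa$, has norm $125$, and is not divisible by $5$. So it generates $\fa^3$, and the class $[\fa]$ has order $3$.

Over $D$ the presentation matrix has determinant zero, and its entries generate the unit ideal. So its cokernel is locally free of rank one. Sending the two generators to $-(1+s)$ and $5$ maps the cokernel onto $\fa D$, and this map must be an isomorphism. Hence $A_J\otimes S'\cong\fa D$ and $\bar A_J\otimes S'\cong\bar\fa D$. It follows that
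$$M_J\cong D\oplus\fa D\oplus\fa D,\qquad M_{-J}\cong D\oplus\bar\fa D\oplus\bar\fa D .$$
Their third exterior powers have the classes $[\fa]^2$ and $[\fa]^{-2}$, which are different.
\end{proof}

\begin{cor}\label{Explicit}
For $K=P(3,7,31)\#Q$, the $R$-algebras $\cP_K$ and $\cP_{-K}$ are not isomorphic.
\end{cor}
\begin{proof}
The trefoils are invertible, so $-K=(-J)\#Q$. Apply Theorem \ref{Determines} and Proposition \ref{Pretzel}.
\end{proof}

\section{Hyperbolic knots}\label{SecHyp}

\subsection{Epimorphisms}
A hyperbolic knot whose group maps onto $\pi_K$ will usually have new augmentations over $\mathbb{C}$. Over $S$ we can exclude new augmentations, because $S$ has a finite residue field.

\begin{prop}\label{Transfer}
Let $\theta:\pi_{\widetilde K}\to\pi_K$ be an epimorphism that preserves the meridian and the longitude, and let $N$ be its kernel. Suppose that $N$ is perfect, and that for some $r$:
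\begin{enumerate}
\item $\pi_{\widetilde K}$ is generated by $r$ meridians;
\item every homomorphism $\pi_{\widetilde K}\to GL_r(\bbF_3)$ kills $N$.
\end{enumerate}
Then $\psi\mapsto\widetilde\psi=\psi\circ\theta$ is a bijection from the augmentations of $K$ to those of $\widetilde K$. It preserves $\chi$, congruences and $\lambda$. If $\lambda(\psi)=1$, then $\Omega(\chi,\widetilde\psi)\cong\Omega(\chi,\psi)$.
\end{prop}
\begin{proof}
Let $\varphi$ be an augmentation of $\widetilde K$, and put $V=V_\varphi$. The ideal $\fm=(3,\mu+1)$ of $S$ has residue field $\bbF_3$. After conjugating the generators in (1), we may assume that $m$ is one of them. By Lemma \ref{Universal} (3), $V/\fm V$ has dimension at most $r$. So $N$ acts trivially on it by (2).

Suppose that $N$ acts trivially on $V/\fm^kV$, where $k\ge1$. Then $g\mapsto g-1$ is a homomorphism from $N$ to the abelian group $\Hom_S(V,\fm^kV/\fm^{k+1}V)$. It vanishes because $N$ is perfect. By induction, $N$ acts trivially on $V/\fm^kV$ for every $k$. The module $V$ is finitely generated and torsion-free, so $\bigcap_k\fm^kV=0$ by Krull's intersection theorem. Hence $N$ acts trivially on $V$, and $\varphi$ factors through $\theta$. This proves that the map is a bijection, and it clearly preserves $\chi$, congruences and $\lambda$.

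Now let $U=U_{\widetilde\psi}$. The group $N$ acts trivially on $U^0_{\widetilde\psi}$ and on $V_{\widetilde\psi}$. So $g\mapsto g-1$ is a homomorphism $N\to\Hom_S(V_{\widetilde\psi},U^0_{\widetilde\psi})$, and again it vanishes. Thus $N$ acts trivially on $U$, and the defining presentations show that $U=U_\psi$. For each $w\in U$, relation \eqref{Hdef} shows that $g\mapsto\{g|w\}$ is a homomorphism on $N$, so it vanishes too. Therefore $\{g|w\}$ depends only on $\theta(g)$ and $w$, and $H(\pi_{\widetilde K};U)=H(\pi_K;U)$. Proposition \ref{OmegaH} completes the proof.
\end{proof}

The hypotheses of Proposition \ref{Transfer} remain true when the orientations of both knots are reversed.

\subsection{Construction}
We use the following consequence of Kawauchi's theory. The link in it is an almost identical imitation with hyperbolic exterior, which exists by \cite[Theorem 1.1]{Ka2}. Properties (1) and (2) are those of the imitation map on link exteriors \cite{Ka1}, and (3) comes from the imitation being almost identical.

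\begin{thm}[Kawauchi]\label{Kawauchi}
For every two-component link $L=K\cup O$ in $S^3$, there are a hyperbolic link $L^*=K^*\cup O^*$ and an epimorphism of link groups $\theta^*:\pi_{L^*}\to\pi_L$ such that:
\begin{enumerate}
\item $\theta^*$ takes a meridian and preferred longitude pair of each component to such a pair for the corresponding component;
\item the kernel of $\theta^*$ is perfect;
\item as individual knots, $K^*$ is equivalent to $K$ and $O^*$ is equivalent to $O$.
\end{enumerate}
\end{thm}

\begin{prop}\label{Construct}
For every knot $K$, there are infinitely many hyperbolic knots $\widetilde K$ admitting an epimorphism as in Proposition \ref{Transfer}.
\end{prop}
\begin{proof}
Apply Theorem \ref{Kawauchi} to the split union of $K$ and an unknot $O$. Let $N^*$ be the kernel of $\theta^*$, and let $x$ and $y$ be the meridian and the longitude of $O^*$. The longitude of $O$ is trivial in $\pi_L$, so $y\in N^*$. In particular, $y$ is a product of commutators and $\lk(K^*,O^*)=0$.

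Let $\theta_0:\pi_{L^*}\to\pi_K$ be the composition of $\theta^*$ with the map that kills the meridian of $O$. It induces an epimorphism $\pi_{K^*}\to\pi_K$, which is an isomorphism because $K^*$ is equivalent to $K$ and knot groups are Hopfian. So $\ker\theta_0$ is the normal closure of $x$, and it contains $N^*$.

Since $O^*$ is unknotted, $1/k$ surgery on it turns $K^*$ into a knot $K_k\subset S^3$. Its group is the quotient of $\pi_{L^*}$ by the relation $xy^k=e$. Its meridian and preferred longitude are those of $K^*$, because the linking number is zero. Thus $\theta_0$ induces an epimorphism $\pi_{K_k}\to\pi_K$ that preserves them. Its kernel $N$ is the normal closure of $x=y^{-k}$. Since $y\in N^*\subset\ker\theta_0$, the group $N$ is also the image of $N^*$, so it is perfect.

Isotope $L^*$ so that $O^*$ bounds a horizontal disk, near which $K^*$ consists of vertical segments, and so that the height function on $K^*$ is Morse. Let $r$ be its number of maxima. The knot $K_k$ is obtained by inserting full twists in the vertical segments, which creates no maxima. Hence $\pi_{K_k}$ is generated by $r$ meridians for every $k$. If $k$ is a multiple of the order of $GL_r(\bbF_3)$, then every homomorphism to this group kills $y^k$, and therefore kills $N$.

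By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, $K_k$ is hyperbolic for large $k$, and its volume tends to that of $L^*$ while staying strictly smaller. So these multiples $k$ give infinitely many distinct knots.
\end{proof}

\begin{thm}\label{Hyperbolic}
Let $J$ be a knot with $\omega\nmid\Delta_J$ and $M_J\not\cong M_{-J}$, for example $P(3,7,31)$. There are infinitely many hyperbolic knots $\widetilde K$ whose groups map onto $\pi_{J\#Q}$, and for which $\cP_{\widetilde K}$ and $\cP_{-\widetilde K}$ are not isomorphic as $R$-algebras.
\end{thm}
\begin{proof}
Apply Proposition \ref{Construct} to $J\#Q$. By Proposition \ref{Transfer}, the augmentations of $\widetilde K$ and $-\widetilde K$ are identified with those of $J\#Q$ and $(-J)\#Q$. These identifications preserve congruences, the values of $\lambda$, and the modules $\Omega(\chi,\psi)$.

Suppose that $\cP_{\widetilde K}\cong\cP_{-\widetilde K}$. By Proposition \ref{Recognize}, the induced bijection of augmentations matches $\chi$ with $\chi$ and $\cC'$ with $\cC'$. Proposition \ref{Compute} then gives $M_J\oplus S'\cong M_{-J}\oplus S'$. Taking torsion submodules, we obtain $M_J\cong M_{-J}$, a contradiction.
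\end{proof}

\end{document}
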